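\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\tb{\operatorname{tb}}
\def\sl{\operatorname{sl}}
\def\rot{\operatorname{r}}
\def\lk{\operatorname{lk}}
\def\maxtb{\overline{\tb}}
\def\maxsl{\overline{\sl}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\begin{document}

\title{A complete skein template for Bennequin type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We weaken the skein conditions in Ng's template for bounds on the self-linking number, and prove that the resulting template is complete: minus the maximal self-linking number is its largest solution. The new template includes the $\tau$ and $s$ bounds and, after doubling, determines the maximal Thurston--Bennequin number of every link. The main ingredient is a theorem on Legendrian representatives of highly twisted links.
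\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A Bennequin type inequality bounds the self-linking or Thurston--Bennequin number from above by a topological link invariant. Ng \cite{Ng} showed that several of these inequalities have a common source: any invariant obeying a short list of skein inequalities gives such a bound. He also showed that this template has a limit, since there is a knot for which none of its solutions gives a sharp bound.

In this paper we remove that limit. We weaken two of Ng's three conditions for the self-linking number, keep his conclusion, and prove a converse. The result is a skein-theoretic characterization of the maximal self-linking number of all links.

Links are oriented and lie in $S^3$ with its standard contact structure. A Legendrian link $\Lambda$ has Thurston--Bennequin number $\tb(\Lambda)$, rotation number $\rot(\Lambda)$, and self-linking number $\sl(\Lambda)=\tb(\Lambda)-\rot(\Lambda)$. The maxima of $\tb$ and $\sl$ in a link type $L$ are written $\maxtb(L)$ and $\maxsl(L)$. By \cite{Ben}, $\maxsl(L)$ is also the maximum of $w(\beta)-n$ over all $n$ and all $n$-braids $\beta$ with closure $\widehat\beta=L$, where $w$ is the writhe.

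Given a crossing in an oriented diagram, regard its two strands as a $2$-braid, and let $L_m$ be the link obtained by replacing the crossing with $\sigma_1^m$. Thus $L_1,L_{-1},L_0$ is the usual skein triple. Let $U_n$ be the $n$-component unlink. Ng proved \cite[Theorem 1]{Ng} that $\maxsl\le -i$ for every $\Z$-valued link invariant $i$ satisfying
\[
\fbox{$\displaystyle
\begin{aligned}
i(U_n)&\le n &&\text{(N1)}\\
i(L_1)+1&\le\max\bigl(i(L_{-1})-1,\ i(L_0)\bigr) &&\text{(N2)}\\
i(L_{-1})-1&\le\max\bigl(i(L_0),\ i(L_1)+1\bigr) &&\text{(N3)}
\end{aligned}$}
\]
The scope of this theorem is as follows.

\begin{itemize}
\item It gives the HOMFLY-PT bound \cite{FW,Mor} and the HOMFLY-PT homology bound \cite{Wu}. An unoriented companion \cite[Theorem 2]{Ng} gives the Kauffman and Khovanov bounds on $\maxtb$. Cornwell \cite{Cor} extended the oriented theorem to lens spaces, keeping (N2) and (N3).

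\item Ng suggested that it should also give the $\tau$ bound \cite{Pl1} and the $s$ bound \cite{Pl2,Shu}. In fact no extension of $1-2\tau$ or $1-s$ to links satisfies (N1) and (N2); see Section~\ref{sec:proofs}.

\item No solution of either of Ng's templates is sharp for the knot $m(10_{132})$ \cite[Section 3]{Ng}. Kawamuro \cite{Kaw} had found a similar mechanism behind the failure of the HOMFLY-PT bound.
\end{itemize}

Our main result asks for (N2) only on positive braids, and lets the right side of (N3) run over the whole twist family.

\begin{theorem}\label{thm:sl}
Call an $\R$-valued invariant $i$ of oriented links \emph{admissible} if:
\begin{enumerate}
\item\label{c1} $i(U_n)\le n$ for all $n$;
\item\label{c2} for every positive (possibly trivial) braid $\beta$ and generator $\sigma_j$,
\[
i\bigl(\widehat{\beta\sigma_j^2}\bigr)+1\le
\max\Bigl(i\bigl(\widehat\beta\,\bigr)-1,\ i\bigl(\widehat{\beta\sigma_j}\bigr)\Bigr);
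\]
\item\label{c3} at every crossing of every diagram,
\[
i(L_{-1})-1\le\sup_{m\ge0}\,\bigl(i(L_m)+m\bigr).
\]
\end{enumerate}
Every admissible invariant satisfies $\maxsl(L)\le -i(L)$. Conversely, $-\maxsl$ is admissible. Hence, for every link $L$,
\[
\maxsl(L)=\min\{-i(L): i\text{ admissible}\}.
\]
\end{theorem}

\begin{corollary}\label{cor:known}
The HOMFLY-PT and HOMFLY-PT homology bounds come from admissible invariants. So does the bound $\maxsl(K)\le2\nu(K)-1$ for any slice-torus invariant $\nu$. In particular, Theorem~\ref{thm:sl} gives the $\tau$ and $s$ bounds, and hence the slice-Bennequin and Bennequin bounds.
\end{corollary}

Thus all six bounds on $\maxsl$ tabulated in \cite{Ng} now follow from one template. The same invariants also determine $\maxtb$. For a diagram $D$, let $D^{\pm}$ be the oriented boundary of the blackboard-framed annuli along $D$, that is, the double of $D$ with antiparallel strands.

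\begin{theorem}\label{thm:tb}
Let $D$ be a diagram of a link $L$ in which each component $K$ has self-writhe at least $2g(K)+1$. Then every admissible $i$ satisfies
\[
\maxtb(L)\le w(D)-\tfrac12\, i(D^{\pm}),
\]
and equality holds for the largest admissible invariant.
\end{theorem}

The hypothesis on $D$ can always be met by adding kinks. Theorem~\ref{thm:tb} is not obtained by weakening Ng's unoriented conditions. It replaces them with conditions whose best bound is sharp for every link.

The substantial part of these results is that $-\maxsl$ satisfies condition (\ref{c3}). The difficulty is that an optimal representative of $L_m$ has no evident reason to display the twist region. We prove that for large $m$ the twisting circle can always be put in standard position, whatever the number and orientations of the twisted strands.

\begin{theorem}\label{thm:twist}
Let $c$ be an unknot in the complement of a link $L$, let $\ell=|\lk(L,c)|$, and let $L^m$ be obtained from $L$ by $m$ right-handed full twists along $c$. For all sufficiently large $m$:
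\begin{enumerate}
\item[(a)] every Legendrian representative $\Lambda$ of $L^m$ extends to a Legendrian representative $\Lambda\cup C$ of $L^m\cup c$ with $\tb(C)=-1$;
\item[(b)] $\maxsl(L^k)\ge\maxsl(L^m)-\ell(\ell-1)(m-k)$ for every integer $k\le m$.
\end{enumerate}
\end{theorem}

The proof adapts an idea of Colin, Giroux and Honda \cite{CGH}: when there are no destabilizing bypasses, large families of parallel dividing arcs assemble into a normal surface, whose topology is controlled by a holonomy. In our setting the surface has boundary, and the boundary term forces $\tb(C)=-1$. For the behavior of the $s$ invariant in twist families, see Ren \cite{Ren}.

Section~\ref{ssec:notation} fixes conventions and lists the contact topology we need. Section~\ref{sec:proofs} derives Theorems~\ref{thm:sl} and~\ref{thm:tb} and Corollary~\ref{cor:known} from Theorem~\ref{thm:twist}, which is proved in Section~\ref{sec:twist}.

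\subsection{Notation}\label{ssec:notation}

We write $g$ and $g_4$ for the Seifert and slice genus. A \emph{slice-torus invariant} is a homomorphism $\nu$ from the smooth concordance group to $\R$ with $\nu\le g_4$ and with equality on positive torus knots. Examples are $\tau$ \cite{OSz} and $s/2$ \cite{Ras}.

We use the following standard facts about convex surfaces in a tight contact manifold; see \cite{EH,Ho1,Ho2}.

\begin{itemize}
\item A surface with Legendrian boundary of negative twisting can be made convex. A nonisolating multicurve on a convex surface can be made Legendrian. A Legendrian curve meeting the dividing set in $2k$ points has twisting $-k$ relative to the surface. The rotation number of the boundary is $\chi(R_+)-\chi(R_-)$, where $R_\pm$ are the positive and negative regions. A convex sphere has one dividing curve, and on other convex surfaces no dividing curve bounds a disk.

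\item (Edge rounding.) Where two convex surfaces meet along a Legendrian edge, the endpoints of their dividing curves alternate. Viewed from outside the manifold they bound, the rounded dividing curves move half a step \emph{to the right} as they cross the edge. In the model $\sin(2\pi nz)\,dx+\cos(2\pi nz)\,dy$ on $\{x,y\ge0\}$, the curve $z=\frac k{2n}$ on $\{x=0\}$ joins the curve $z=\frac k{2n}-\frac1{4n}$ on $\{y=0\}$.

\item (Trivial bypasses.) An \emph{attaching arc} meets the dividing set transversely, in its endpoints and one interior point. On the convex boundary of a ball there are two types of attaching arc, mirror images of each other. Along an arc of one of these types, called \emph{trivial}, a bypass inside the ball always exists \cite[Section 1]{Ho2}.

\item (Bypasses on tori.) Suppose a torus has two dividing curves of slope $s$, and a bypass is attached along a straight arc of slope $\rho$. The new slope is the Farey neighbor of $s$ closest to $\rho$ in one of the two intervals from $s$ to $\rho$. The interval is determined by the side of attachment.

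\item A solid torus with two longitudinal dividing curves is a standard neighborhood of a Legendrian knot, and any two standard neighborhoods are contactomorphic. Thickening one so that the longitude changes by a meridian destabilizes the knot. The same applies to an edge of a Legendrian graph. A meridional dividing curve contradicts tightness.
\end{itemize}

\section{Proofs}\label{sec:proofs}

Throughout this section we assume Theorem~\ref{thm:twist}.

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
Let $i$ be admissible, and put $\tilde i(\beta)=i(\widehat\beta)+w(\beta)$. We must show that $\tilde i(\beta)\le n$ for every $n$-braid $\beta$.

For positive $\beta$ we induct on length, as Franks and Williams do \cite{FW}. The trivial braid is covered by (\ref{c1}). If the word $\beta$ is not reduced in the symmetric group, braid relations and conjugation bring it to the form $\beta'\sigma_j^2$ with $\beta'$ positive. Then (\ref{c2}) gives
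\[
\tilde i(\beta)\le\max\bigl(\tilde i(\beta'),\tilde i(\beta'\sigma_j)\bigr)\le n.
\]
If $\beta$ is reduced and nontrivial, braid relations bring it to a word in which the generator of largest index occurs once. It then destabilizes to a shorter positive $(n-1)$-braid $\beta'$, and $\tilde i(\beta)=\tilde i(\beta')+1\le n$.

For general $\beta$ we induct on the number of negative letters. If $\beta=\beta'\sigma_j^{-1}\beta''$, then (\ref{c3}) gives $\tilde i(\beta)\le\sup_{m\ge0}\tilde i(\beta'\sigma_j^m\beta'')\le n$.

For the converse, let $i=-\maxsl$. Bennequin's inequality, applied to the surface from Seifert's algorithm, gives $i(\widehat\beta)=n-w(\beta)$ for positive $n$-braids. This implies (\ref{c1}) and (\ref{c2}). For (\ref{c3}), apply Theorem~\ref{thm:twist} to $L=L_{-1}$ and the circle $c$ around the two strands of the $2$-braid. Here $\ell=2$ and $L^m=L_{2m-1}$. Part (b) with $k=0$ says that
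\[
i(L_{-1})-1\le i(L_{2m-1})+2m-1
\]
for all large $m$.
\end{proof}

The range of $m$ in (\ref{c3}) cannot be cut back to $\{0,1\}$. Kawamuro \cite[Section 2.2]{Kaw} gives a minimal braid for $9_{42}$ with a positive crossing such that both changing and smoothing it allow a positive destabilization. The mirror braid maximizes $\sl$ by \cite{DP}, so $-\maxsl$ violates (N3) at the mirrored crossing. We do not know whether some finite range of $m$ works for all diagrams at once.

\begin{proof}[Proof of Corollary~\ref{cor:known}]
The two HOMFLY-PT invariants satisfy (N1)--(N3) by \cite{Ng}, so they are admissible. For a slice-torus invariant $\nu$, define
\[
i(L)=\inf\{1-2\nu(K)+b\},
\]
the infimum being over knots $K$ obtained from $L$ by $b\ge0$ oriented band moves. The argument below is essentially Livingston's \cite{Liv}; see \cite{CC} for extensions of $\nu$ to links.

If two knots are related by $b$ band moves, their values of $2\nu$ differ by at most $b$. So $i$ is finite, and it equals $1-2\nu$ on knots. A band move changes $i$ by at most $1$, which gives (\ref{c3}) with $m=0$.

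A knot obtained from $U_n$ by $b$ band moves bounds a connected surface of Euler characteristic $n-b$ in the $4$-ball. Hence $i(U_n)\ge n$, and so $i(\widehat\beta)\ge n-w(\beta)$ for every positive $n$-braid $\beta$. Inserting letters into $\beta$ to reach a torus knot braid $(\sigma_1\cdots\sigma_{n-1})^q$ gives the reverse inequality. Conditions (\ref{c1}) and (\ref{c2}) follow.
\end{proof}

The restriction to positive braids in (\ref{c2}) is needed here. Suppose that $i$ satisfies (N1) and (N2) and equals $1$ on both the unknot and the figure eight knot, as $1-2\tau$ and $1-s$ do. At a crossing of the positive Hopf link $H_+$ these conditions give $i(H_+)\le0$. But the closures of $\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^m$ for $m=1,-1,0$ are the unknot, the figure eight knot and $H_+$. For this triple (N2) reads $2\le0$.

\begin{proof}[Proof of Theorem~\ref{thm:tb}]
The idea of detecting $\maxtb$ with annuli is Rudolph's \cite{Rud}. By Theorem~\ref{thm:sl} it suffices to prove
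\[
\maxsl(D^{\pm})=2\bigl(\maxtb(L)-w(D)\bigr).
\]
Let $f_j$ be the self-writhe of the $j$th component. By Bennequin's inequality, every Legendrian representative of that component has $\tb\le f_j-2$.

Let $\Lambda=\bigcup\Lambda_j$ represent $L$, and put $n_j=f_j-\tb(\Lambda_j)$, so that $\sum n_j=w(D)-\tb(\Lambda)$. Take a front for $\Lambda$ and a small vertical translate with the opposite orientation. Together they have $\tb=\rot=0$. Inserting $2n_j$ crossings between the two copies of $\Lambda_j$ gives a front for $D^{\pm}$ with $\sl=-2\sum n_j$. This proves one inequality.

Now let $\Lambda'$ be any Legendrian representative of $D^{\pm}$, and make the annuli $A_j$ that it bounds convex. Suppose $A_j$ has $u_j$ spanning dividing arcs and $v_j$ other dividing arcs. Then $\tb(\Lambda')=-\sum(u_j+v_j)$. Choose a core of $A_j$ meeting the dividing set in $\max(u_j,2)$ points, and realize these cores as a Legendrian link $\Lambda$ of type $L$. Since $\tb(\Lambda_j)\le f_j-2$, we have $u_j\ge4$ and $\tb(\Lambda_j)=f_j-u_j/2$.

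In particular $A_j$ has no closed dividing curves, so all its regions are disks. The $u_j$ regions touching both boundary components alternate in sign, and there are $v_j$ others. Therefore $|\rot(\Lambda')|\le\sum v_j$, and
\[
\sl(\Lambda')\le-\sum u_j=2\bigl(\tb(\Lambda)-w(D)\bigr).\qedhere
\]
\end{proof}

\section{Twist families}\label{sec:twist}

We keep the notation of Theorem~\ref{thm:twist}, and deduce it from the following statement.

\begin{proposition}\label{prop}
Suppose that $c$ bounds no disk disjoint from $L$, and that $m$ is sufficiently large. If $\Lambda\cup C$ is a Legendrian representative of $L^m\cup c$, and no component destabilizes in the complement of the others, then $\tb(C)=-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
(a) If $c$ bounds a disk disjoint from $L$, add a small standard unknot to $\Lambda$. Otherwise, extend $\Lambda$ to any representative of $L^m\cup c$ and destabilize for as long as possible. This process stops because $\tb$ is bounded above. By Proposition~\ref{prop}, the result $\Lambda'\cup C$ has $\tb(C)=-1$. Stabilizing $\Lambda'$ in small balls disjoint from $C$ recovers $\Lambda$ up to contact isotopy.

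(b) Apply (a) to a representative $\Lambda$ with $\sl(\Lambda)=\maxsl(L^m)$. The complement $W$ of a standard neighborhood of $C$ is a solid torus with two dividing curves of slope $-1$. So $W$ is a standard neighborhood of a Legendrian unknot $U$ with $\tb(U)=-1$. Orient $U$ so that $\Lambda\subset W$ has winding number $\ell$.

Put $d=m-k$, and let $U'$ be the $d$-fold negative stabilization of $U$. A contactomorphism from $W$ to a standard neighborhood of $U'$ preserves contact framings, so it performs $d$ left-handed twists along $c$. The image of $\Lambda$ therefore represents $L^k$. By the formulas for Legendrian satellites \cite{NT}, its invariants are $\tb(\Lambda)-\ell^2d$ and $\rot(\Lambda)-\ell d$. Its self-linking number is $\sl(\Lambda)-\ell(\ell-1)d$.
\end{proof}

The rest of this section proves Proposition~\ref{prop}. Put $t=-\tb(C)$ and suppose that $t\ge2$. We will construct a connected surface whose Euler characteristic is impossibly large. The symbol $O(1)$ denotes a quantity bounded independently of $m$, $t$ and $\Lambda\cup C$.

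\medskip\noindent\emph{A fixed handlebody.}
The links $L^m\cup c$ have a common exterior $E$. Let $\mu,\lambda$ be the meridian and Seifert longitude of $c$ for $m=0$. The meridians of $L$ and the longitude $\lambda$ do not depend on $m$, while the meridian of $c$ becomes $\mu_m=\mu-m\lambda$. The contact framing of $C$ is thus
\[
\delta=\lambda-t\mu_m=(1+tm)\lambda-t\mu .
\]

Choose a tunnel system for $L\cup c$. After slides, it consists of one extra vertex, one arc (a \emph{stem}) from that vertex to each component, and some loops at the vertex. Its exterior in $E$ is a handlebody $H$. For every $m$, the closure $N$ of $S^3\setminus H$ is a regular neighborhood of the graph formed by $L^m\cup c$, the stems and the loops.

On $\Sigma=\partial H$, let $T$ be the one-holed torus surrounding $c$. Let $Z$ be the disjoint union of $T$ and one meridional annulus for each stem, each loop and each component of $L$. Fix a system of disks $\Delta$ cutting $H$ into a ball $B$, such that $\partial\Delta$ meets $Z$ only in essential arcs. We draw the arcs in $T$ as straight segments. By hypothesis the torus around $c$ is incompressible in $E$, so every nonseparating curve in $T$ meets $\partial\Delta$. Hence these segments have at least two different slopes.

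\medskip\noindent\emph{The dividing sets.}
Make the stems and loops Legendrian, with the contact plane at the extra vertex tangent to a fixed disk containing the edges there. Take $N$ to be a standard neighborhood of the resulting graph. The dividing set $\Gamma$ of $\Sigma$ meets a meridian of each edge twice. After pushing the twisting along the edges into the annuli of $Z$, we may assume that:
\begin{itemize}
\item $\Gamma\cap T$ consists of a closed curve and an arc, both straight and parallel to $\delta$;
\item in each annulus $A$ of $Z$, $\Gamma$ consists of two parallel spanning arcs winding $n_A\in\Z$ times around $A$, each of which crosses each arc of $\partial\Delta\cap A$ exactly $|n_A|$ times;
\item $\Gamma$ meets $\partial\Delta\setminus Z$ in $O(1)$ points.
\end{itemize}
Keeping $\Lambda\cup C$ fixed, and keeping $\Gamma$ fixed outside the annuli, choose the Legendrian stems and loops to minimize $\sum|n_A|$.

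The multicurve $\partial\Delta$ is nonisolating because its complement is connected. Make it Legendrian, and make $\Delta$ convex. By tightness, each component of $\partial\Delta$ meets $\Gamma$. The sphere $\partial B$ consists of the surface $Q$ obtained by cutting $\Sigma$ along $\partial\Delta$, and two copies $\Delta^{\pm}$ of $\Delta$. After edge rounding, its dividing set is a single circle $\Gamma_B$.

Cut $\partial\Delta$ at $O(1)$ points into arcs called \emph{rungs}, so that each component of $\partial\Delta\cap Z$ is a rung and every other rung meets $\Gamma$ at most once. Each rung has two copies in $\partial B$, which we push slightly into $Q$ and call the rungs of $\partial B$.

\begin{lemma}\label{lem:spiral}
Let $m$ be large, and let $z_1,z_2,\dots$ be the points of $\Gamma_B$ on a rung of $\partial B$, in order along the rung. Their cyclic order along $\Gamma_B$ is
\[
z_1,z_3,z_5,\dots,z_6,z_4,z_2 .
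\]
\end{lemma}

\begin{proof}
We first claim that no attaching arc contained in a rung admits a bypass in $H$. Such an arc lies in $Z$.

Suppose it lies in an annulus $A$. Attaching the bypass either creates a meridional dividing curve or removes one full twist from $\Gamma\cap A$. The first contradicts tightness. The second either destabilizes a component of $\Lambda$ or lowers $|n_A|$ for a stem or loop, and both are excluded.

Suppose it lies in $T$. Measure slopes so that $\lambda$ has slope $0$ and $\mu_m$ has slope $\infty$. Then $\delta$ has slope $-t$. A rung of class $x\mu+y\lambda$ has slope $x/(y+mx)$, which lies in $(-1,1)$ for large $m$. Since $t\ge2$, the bypass changes the dividing slope around $C$ to $-t+1$ or to $\infty$. The first destabilizes $C$ and the second contradicts tightness. This proves the claim.

It follows that none of the attaching arcs $[z_{j-1},z_{j+1}]$ on $\partial B$ is trivial, so they all have the same type. Orient $\Gamma_B$. The type of such an arc is the product of two signs: that of the crossing at $z_j$, and that of the cyclic order of $(z_{j-1},z_j,z_{j+1})$ on $\Gamma_B$. The crossing signs alternate with $j$, so the cyclic orders alternate as well.

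The disjoint arcs $[z_j,z_{j+1}]$ and $[z_{j+2},z_{j+3}]$ lie on the same side of $\Gamma_B$. Hence $z_{j+2}$ and $z_{j+3}$ lie in the same component $I_j$ of $\Gamma_B\setminus\{z_j,z_{j+1}\}$. Since the cyclic orders alternate, $z_{j+3}$ lies between $z_{j+1}$ and $z_{j+2}$ in $I_j$. Thus $I_1\supset I_2\supset\cdots$, which gives the stated order.
\end{proof}

\noindent\emph{Bands and circuits.}
A \emph{strand} is a dividing arc of $Q$ or of $\Delta^{\pm}$. The circle $\Gamma_B$ runs alternately through strands of these two kinds. Two strands are \emph{neighbors} if they are opposite sides of a rectangular complementary region whose other two sides each lie within a rung. A \emph{band} is a maximal chain of neighbors. The bands in $\Delta^+$ and $\Delta^-$ are copies of one another.

A \emph{circuit} is a simple closed curve on $\partial B$ formed by an interval $[z_j,z_{j+2}]$ of a rung and an arc of $\Gamma_B$ joining its endpoints. We write $\gamma(\mathcal B)$ for the number of strands of a circuit $\gamma$ that lie in a band $\mathcal B$, and $|\mathcal B|$ for the number of strands in $\mathcal B$.

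\begin{lemma}\label{lem:circuits}
There are $O(1)$ bands. There are also $O(1)$ pairwise disjoint circuits $\gamma_k$ and positive integers $x_k$ such that
\begin{equation}\label{eq:weights}
|\mathcal B|=\sum_k x_k\,\gamma_k(\mathcal B)+O(1)
\end{equation}
for every band $\mathcal B$. Each $\gamma_k$ has $O(1)$ strands, and those in $Q$ lie in $Z$.
\end{lemma}

\begin{proof}
Cut $Q$ and $\Delta^{\pm}$ along the strands, and give each region $R$ the index $\chi(R)-\frac14\#\{\text{corners}\}$. The sum of the indices is a fixed number. Only bigons have positive index, and only rectangles have index zero. By Lemma~\ref{lem:spiral}, consecutive points of a rung are adjacent on $\Gamma_B$ only at the ends of the rung. So there are $O(1)$ bigons, and the regions other than rectangles have $O(1)$ corners in total. Only $O(1)$ rectangles contain an end of a rung. Hence there are $O(1)$ bands.

Call a strand \emph{good} if its band has at least three strands on each side of it and, in case it lies in $Q$, it lies in $Z$. All but $O(1)$ strands are good. Deleting the others cuts $\Gamma_B$ into $O(1)$ arcs, which we call \emph{runs}.

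Consider a run long enough to meet some rung of $\partial B$ twice, and take a shortest subarc of it with both ends on one rung. This subarc has $O(1)$ strands. Good strands do not end at the first or last point of a rung, so by Lemma~\ref{lem:spiral} the ends of the subarc are $z_j$ and $z_{j+2}$ for some $j$. The circle $\Gamma_B$ crosses the rung in the same direction at these two points. The strand following the earlier point is good, so the strand following the later one lies in the same band, two steps away. These two strands again end two steps apart on a common rung.

Repeating this argument forwards and backwards shows that the run passes periodically through a fixed cyclic sequence of bands. Apart from $O(1)$ strands at its ends, it consists of some number $x$ of full turns. Each turn closes up to a circuit, and these circuits pass through the same bands.

Circuits from different runs can meet only if the middle point $z_{j+1}$ of one lies on the other. So a given circuit meets only $O(1)$ circuits of another run. Discard the runs with fewer than a suitable $O(1)$ number of turns. From the remaining runs we can then choose, one at a time, pairwise disjoint circuits $\gamma_k$. Let $x_k$ be the number of turns in the corresponding run. Only $O(1)$ strands are left uncounted, which gives (\ref{eq:weights}).
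\end{proof}

\begin{lemma}\label{lem:surface}
For large $m$ there is a connected, properly embedded surface $S\subset H$ with $\partial S\subset Z$ and $\partial S\cap T\ne\emptyset$. It is made of $O(1)$ disks in $B$ bounded by parallel copies of the $\gamma_k$, glued along arcs lying in corresponding bands of $\Delta^+$ and $\Delta^-$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix with entries $\gamma_k(\mathcal B^+)-\gamma_k(\mathcal B^-)$, with one row for each pair of corresponding bands $\mathcal B^{\pm}\subset\Delta^{\pm}$. Let $\phi$ be the row vector whose $k$th entry counts the strands of $\gamma_k$ in $T$. There are only $O(1)$ possibilities for $(M,\phi)$.

By (\ref{eq:weights}), the vector $x=(x_k)$ satisfies $Mx=O(1)$. A rung $\rho$ in $T$ not parallel to $\lambda$ meets $\Gamma$ at least $|\delta\cdot\rho|\ge t(m-O(1))$ times. So (\ref{eq:weights}) also shows that $\phi x\to\infty$ as $m\to\infty$.

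By Farkas' lemma, either $My=0$ and $\phi y>0$ for some $y\ge0$, or $\phi\le uM$ entrywise for some row vector $u$. In the second case $u$ can be chosen to depend only on $(M,\phi)$, so $\phi x\le uMx=O(1)$, which fails for large $m$. So the first case holds, and we may take $y$ integral with entries $O(1)$.

Take $y_k$ parallel copies of $\gamma_k$. Since $My=0$, they pass equally often through $\mathcal B^+$ and $\mathcal B^-$. After sliding them within the bands, their arcs in $\Delta^+$ and $\Delta^-$ match. Cap the curves with disjoint disks in $B$ and reglue $\Delta^+$ to $\Delta^-$. This gives a properly embedded surface in $H$ with boundary in $Z$. Since $\phi y>0$, some component $S$ meets $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We compute one quantity in two ways. Measure length along each rung so that consecutive points of $\Gamma$ are at distance $1$, with the endpoints of the dividing arcs of $\Delta$ halfway between them.

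A \emph{walk} is a closed path, on $\partial B$ or on $\Sigma$, that alternately follows a strand and jumps along a rung, crossing the rung at each jump. Its \emph{drift} is the sum of the signed lengths of its jumps. A jump counts positively if it goes to the traveler's right as seen from outside $B$ or $H$. This sign does not depend on the direction of travel. Replacing a strand by a neighbor changes the two adjacent jumps by opposite amounts, so it does not change the drift.

Suppose that $S$ consists of $f$ disks glued along $e$ arcs, so that $\chi(S)=f-e$. Consider a circuit with $h$ strands in $\Delta^{\pm}$. By edge rounding it makes $2h$ half steps to the right, and its closing interval contributes $\pm2$. Its drift is therefore $h\pm2$. The total drift $\Theta$ of the boundaries of the $f$ disks thus satisfies
\begin{equation}\label{eq:lower}
\Theta=O(1),\qquad \Theta\ge 2e-2f=-2\chi(S).
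\end{equation}

Now replace every strand in these boundaries by a fixed representative of its band, using the same representatives in $\Delta^+$ and $\Delta^-$. At each point of $\partial S\cap\partial\Delta$, one disk boundary jumps from a strand of $Q$ to the end of a strand of $\Delta$. On the other side of $\Delta$, a disk boundary jumps from that same end to another strand of $Q$. These two jumps add up to the jump made by $\partial S$ on $\Sigma$. Hence $\Theta$ is also the total drift of $\partial S$.

Let $\gamma$ be a component of $\partial S$. In the component of $Z$ containing $\gamma$, orient the two components of $\Gamma$ in parallel. They cross any given rung always in the same direction. So $\gamma$ can be oriented to follow all its strands forwards, and it then crosses each rung only in the direction that $\Gamma$ does. In particular $\gamma$ is homologically nontrivial in $Z$. The right side as seen from outside $H$ is the left side as seen from outside $N$. The drift of $\gamma$ is therefore the algebraic intersection number $\Gamma\cdot\gamma$, taken with these parallel orientations and with $\Sigma$ oriented as $\partial N$. In this orientation $\mu\cdot\lambda=1$.

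If $\gamma$ lies in an annulus of $Z$, it is a core of the annulus and has drift $\pm2$. Let $q$ be the number of such components.

The other $p\ge1$ components lie in $T$. They are disjoint and cross the rungs in the same directions, so they represent one primitive class $a\lambda-b\mu$. They meet rungs of two different slopes $O(1)$ times, so $a,b=O(1)$. Each has drift
\[
2\delta\cdot(a\lambda-b\mu)=2\bigl((1+tm)b-ta\bigr).
\]
This number is $O(1)$, since $\Theta$ and $q$ are. If $b\ne0$, its absolute value is at least $2t(m-|a|)$. So for large $m$ we have $b=0$ and $a=\pm1$. For a rung $\rho$ in $T$ not parallel to $\lambda$, the numbers $\delta\cdot\rho$ and $\lambda\cdot\rho$ have the same sign when $m$ is large. Hence $a=1$, and each of these $p$ components has drift $-2t$.

We conclude that $\Theta\le2q-2tp$. Together with (\ref{eq:lower}), this gives
\[
\chi(S)+q\ge tp .
\]
On the other hand, $S$ is connected and has $p+q$ boundary components, so $\chi(S)+q\le2-p$. Thus $(t+1)p\le2$, contradicting $t\ge2$.
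\end{proof}

\end{document}
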